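\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Attraction Via Prices and Information: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Au and Whitmeyer (2024) study firms that post prices and decide what a searching consumer learns from a visit. If the information policies are hidden, prices fall to cost and nothing useful is disclosed. If they are posted, the only symmetric equilibrium has full disclosure and dispersed prices. Firms gain from posting, and the consumer gains exactly when there are enough firms. I give a short, self-contained proof of these results. With posted information, one elementary inequality yields existence, the absence of ties, the necessity of full disclosure, and the price distribution.
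\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D43; D83

\newpage

\section{Introduction}

A shopper comparing mattresses online can usually see two things before she orders: what each seller charges, and how long she may try the mattress at home. Both affect where she begins. A low price makes a good match worth more, and a long trial makes a bad match easier to detect. In other markets she sees only the price, and discovers how informative a seller is after she has paid to visit.

\bigskip

\noindent\textbf{The result (due to Au and Whitmeyer):} \citet{aw24}, henceforth AW, compare these two kinds of market. With hidden information, firms price at cost and disclose nothing useful. With posted information, there is exactly one symmetric equilibrium, in which firms disclose everything and randomize their prices. Firms therefore prefer posting, while the consumer prefers it only if the market is thick. These are AW's Propositions 3.3, 4.5 and 5.1, and Propositions \ref{hidden}, \ref{posted} and \ref{welfare} below.

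The difficult step is uniqueness under posted information. AW reach it through four lemmas. They compare no information with full information, exclude atoms, establish the shape of equilibrium demand, and solve a firm's design problem against that demand. The second and fourth lemmas draw on their earlier paper, and the fourth reduces three-point distributions to two-point distributions case by case.

\bigskip

\noindent\textbf{The proof (this paper's contribution):} None of these steps is needed. In equilibrium, no full-information offer earns more than the equilibrium profit. This alone places demand below a hyperbola, whatever the rivals do. Against any such demand, a firm's revenue is bounded by a linear function of its truncated posterior, which has the same mean under every signal. The mean of the bound turns out to be the equilibrium profit itself, so the bound must hold with equality. Its equality case describes the equilibrium completely.

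The other two parts are also short. With hidden information, one explicit deviation reduces the game to Bertrand competition. The welfare comparison comes down to whether two or more successes in \(n\) trials are likelier than success in a single trial.

The only result I use without proof is Weitzman's search rule. The arguments cover arbitrary mixed strategies and arbitrary tie-breaking. The claims about hidden information require a positive search cost. AW's model also admits a zero cost, but \S\ref{discussion} shows that those claims then fail.

\subsection{Related Literature}

The model and the conclusions are AW's, and I know of no other proof of their posted-information result. The closest antecedent of my argument is their \S4.1. There they confirm that their candidate is an equilibrium by drawing a line above a deviator's payoff, computed from the candidate's explicit demand. Lemma \ref{line} uses the same line. What is new is that the line is available \emph{before} demand is known, and so proves uniqueness too. Certifying a signal by such a majorant is a standard method \citep{kg,dm}, and bounding demand by an equal-profit curve is familiar from \citet{rs}.

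The idea that a firm with a hidden signal gains by pooling posteriors comes from \citet{aw23} and \citet{whit}. The latter paper, which AW subsumes, also contains the small-price deviation that I use when profits are zero. Effective values are due to \citet{kww}, \citet{arm} and \citet{cdk}. Once full disclosure is established, the pricing game is of the kind studied by \citet{varian}, \citet{ireland} and \citet{mcafee} and, with directed search, by \citet{dz}.

\section{Model}

The setting is AW's. One consumer wants at most one unit from \(n\ge2\) firms. Each product is worth \(1\) to her with probability \(\mu\in(0,1)\) and \(0\) otherwise, independently across firms. Production is free and her outside option is worth \(0\).

Firms simultaneously choose \emph{offers} \((p,F)\), where \(p\ge0\) is a price and the \emph{signal} \(F\) is a distribution of posteriors on \([0,1]\) with mean \(\mu\). \emph{Full information} is the signal supported on \(\{0,1\}\), and \emph{no information} is the point mass at \(\mu\). A visit to firm \(i\) costs \(c\in[0,\mu)\) and reveals a draw \(x_i\) from \(F_i\). The consumer visits sequentially and may buy from any firm she has visited. Buying from firm \(i\) gives her \(x_i-p_i\) and gives the firm \(p_i\).

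With \textbf{Posted Information} she sees all offers before searching. With \textbf{Hidden Information} she sees only the prices and holds a conjecture about each signal. On path, the conjecture is the firm's average signal conditional on its price. After an off-path price it may be any signal. One firm's deviation does not affect her conjectures about the others.

The solution concept is weak perfect Bayesian equilibrium, and \emph{symmetric} means that all firms draw their offers independently from the same lottery. The consumer may break ties in any way, so I write \(\pi_i\) for firm \(i\)'s equilibrium profit without presuming that these are equal. Almost every offer in firm \(i\)'s lottery earns \(\pi_i\). Throughout,
\[
m\equiv\mu-c\qquad\text{and}\qquad v\equiv m/\mu ,
\]
so that \(0<m<v\le1-c\). These are AW's \(\underline{U}\) and \(\bar U\).

\subsection{The Consumer's Search}

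For a signal \(F\), let \(z(F)\) be the smallest solution of \(\E_F(x-z)^+=c\). Let \(z_i\) be this number for firm \(i\)'s posted or conjectured signal. Give the outside option the \emph{score} \(0\), an unvisited firm the score \(R_i\equiv z_i-p_i\), and a visited firm the score \(x_i-p_i\). \citet{wei} shows that the following rule is optimal, however ties are broken: pick an option with the highest score; if it is an unvisited firm, visit it and repeat; otherwise take it and stop. As in AW, the consumer follows this rule.

Define
\[
Y_i\equiv\min\{x_i,z_i\},\qquad W_i\equiv Y_i-p_i,\qquad M_i\equiv\max\Big\{0,\ \max_{j\ne i}W_j\Big\}.
\]
Here \(Y_i\) is the truncated posterior and \(W_i\) is the \emph{effective value}. I drop the subscript when referring to a typical firm. The following facts are standard.

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep,topsep=0pt]
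\item Let \(x\sim F\) and \(Y=\min\{x,z(F)\}\). Then \(m\le z(F)\le v\) and \(\E Y=m\). If \(x\ge m\) almost surely, then \(z(F)=m\). The signal is full information if and only if \(Y\in\{0,v\}\) almost surely, and in that case \(\Prob(Y=v)=\mu\).
\item Firm \(i\) sells if \(W_i>M_i\), and only if \(W_i\ge M_i\).
\item If firm \(i\) is visited and \(x_i>z_i\), it sells at once.
\end{enumerate}
Parts (b) and (c) hold whether or not the consumer's conjectures are correct.
\end{lemma}

\begin{proof}
See Appendix \ref{factsproof}.
\end{proof}

\section{Hidden Information}

Assume in this section that \(c>0\).

\begin{definition}
A signal is \emph{useless} if its posterior is at least \(m\) almost surely.
\end{definition}

\begin{lemma}\label{pool}
In a symmetric equilibrium with hidden information in which every firm earns a positive profit, \(Y=m\) almost surely.
\end{lemma}

\begin{proof}
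See Appendix \ref{poolproof}.
\end{proof}

The reason is that a posterior above \(z\) is higher than a sale requires. A firm can secretly trim the excess and spend it on visitors it would have lost, so in equilibrium it loses none. But if posteriors below \(z\) occurred, the consumer would sometimes visit every firm, and some firm would lose her.

\begin{proposition}\label{hidden}
With hidden information and \(c>0\), the firms' symmetric equilibrium strategies are exactly those that choose the price \(0\) and a useless signal with probability one. Buying from the first firm visited is optimal for the consumer, and her payoff is \(m\).\footnote{Buying is strictly optimal unless her posterior is exactly \(m\). If she stops when indifferent, as in AW's \S3, she always makes exactly one visit.}
\end{proposition}

\begin{proof}
Consider a symmetric equilibrium. A firm that offers no information at a price \(s\in(0,m)\) has effective value at least \(m-s>0\), whatever the consumer conjectures. By Lemma \ref{facts}(b),
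\begin{equation}\label{undercut}
\pi_i\ge s\,\Prob(W<m-s)^{n-1}\qquad\text{for all }s\in(0,m).
\end{equation}

Suppose all profits are positive. Then \(W=m-p\) by Lemma \ref{pool}, and the top \(\bar p\) of the price support lies in \((0,m]\). Pick \(s\in(\bar p/n,\bar p)\) and let \(\alpha=\Prob(p>s)>0\). By \eqref{undercut}, \(\pi_i\ge s\alpha^{n-1}\). Firm \(i\)'s expected revenue from prices above \(s\) is \(\alpha\pi_i\), and a sale at such a price requires all \(n\) prices to exceed \(s\). Hence
\[
ns\alpha^n\le\alpha\sum_i\pi_i\le\bar p\,\alpha^n,
\]
contrary to the choice of \(s\).

So some \(\pi_i\) is zero, and \eqref{undercut} gives \(W\ge m\), that is, \(Y\ge m+p\), almost surely. Since \(\E Y=m\), it follows that \(p=0\) and \(x\ge Y=m\) almost surely.

Conversely, suppose firms use such a strategy, and let the consumer conjecture no information after any positive price. A firm with price \(p>0\) then has effective value at most \(m-p\), while its rivals have \(m\), so no deviation earns anything. On path every unvisited firm has score \(m>0\), and the first firm visited has score at least \(m\). Buying from it is thus optimal, and yields \(\mu-c=m\) in expectation.
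\end{proof}

\section{Posted Information}

Now let \(c\in[0,\mu)\). Fix any common strategy of firm \(i\)'s rivals, let \(G\) be the distribution function of a rival's effective value, and put
\[
D(w)\equiv\Prob(M_i\le w)=
\begin{cases}
0&\text{if }w<0,\\
G(w)^{n-1}&\text{if }w\ge0.
\end{cases}
\]
By Lemma \ref{facts}(b), an offer \((p,F)\) earns at most \(\E[pD(Y-p)]\), which is its profit if it wins every tie. For full information at the price \(v-w\), where \(0\le w<v\), this quantity is \(\mu(v-w)D(w)\). The next lemma turns a bound for these offers into a bound for all offers.

\begin{lemma}\label{line}
Let \(K>0\) satisfy \(\mu(v-w)D(w)\le K\) for all \(w\in[0,v)\). Then, for all \(p>0\) and \(y\in[0,v]\),
\[
pD(y-p)\le\frac{K}{m}\,y .
\]
Equality requires that \(y=0\), or that \(y=p\), or that \(y=v\) and \(\mu pD(v-p)=K\).
\end{lemma}

\begin{proof}
If \(y<p\), the left side is zero, and equality requires \(y=0\). Otherwise \(w\equiv y-p\) lies in \([0,v)\), and
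\[
pv=y(v-w)-(y-p)(v-y)\le y(v-w).
\]
Multiplying by \(\mu D(w)\) gives
\[
m\,pD(w)\le y\,\mu(v-w)D(w)\le Ky .
\]
Since \(Ky>0\), equality requires \(\mu(v-w)D(w)=K\). Then \(D(w)>0\), so it also requires \((y-p)(v-y)=0\).
\end{proof}

Every signal has \(\E Y=m\), so under the lemma's hypothesis no offer earns more than \(K\). The lemma assumes nothing about the continuity or curvature of \(D\). It can therefore be applied to an equilibrium about which nothing is yet known.

\begin{proposition}\label{posted}
With posted information there is exactly one symmetric equilibrium strategy. Firms provide full information and draw their prices from
\begin{equation}\label{prices}
\Phi^*(p)=\frac1\mu-\frac{1-\mu}{\mu}\left(\frac vp\right)^{\frac1{n-1}},\qquad (1-\mu)^{n-1}v\le p\le v .
\end{equation}
Each firm earns \(\pi^*\equiv m(1-\mu)^{n-1}\).
\end{proposition}

\begin{proof}
\textbf{Existence.} If the rivals play this strategy, then for \(w\in[0,v)\),
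\[
D(w)=\big(1-\mu\Phi^*(v-w)\big)^{n-1}=\min\left\{1,\ \frac{\pi^*}{\mu(v-w)}\right\}.
\]
By Lemma \ref{line} with \(K=\pi^*\), no offer earns more than \(\pi^*\). Full information at a price \(p<v\) in the support of \(\Phi^*\) ties with probability zero, so it earns \(\mu pD(v-p)=\pi^*\).

\medskip

\noindent\textbf{Uniqueness.} Consider a symmetric equilibrium and any firm \(i\). For \(w\in[0,v)\) and small \(\varepsilon>0\), full information at the price \(v-w-\varepsilon\) sells whenever the match is good and \(M_i\le w\). Letting \(\varepsilon\downarrow0\) gives
\begin{equation}\label{cap}
\mu(v-w)D(w)\le\pi_i\qquad\text{for all }w\in[0,v).
\end{equation}
Since \(W\le Y\) and \(\E Y=m\), we have \(D(m)>0\). Hence \(\pi_i>0\), and prices are almost surely positive. Now apply Lemma \ref{line} with \(K=\pi_i\), and average over the firm's own offer and posterior:
\[
\pi_i=\E\big[p_i\ind\{i\text{ sells}\}\big]
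\le\E\big[p_i\ind\{W_i\ge M_i\}\big]
=\E\big[p_iD(Y_i-p_i)\big]
\le\frac{\pi_i}{m}\,\E Y_i=\pi_i .
\]
Both inequalities are therefore equalities.

The first says that, almost surely, firm \(i\) sells whenever \(W_i\ge M_i\). This holds for every firm, so \(G\) has no atom at any \(w\ge0\). Otherwise all \(n\) effective values would equal \(w\) with positive probability, and all \(n\) firms would sell.

The second says that Lemma \ref{line} holds with equality almost surely. The case \(Y=p\) means \(W=0\), which has just been shown to have probability zero. So \(Y\in\{0,v\}\), and almost every offer provides full information by Lemma \ref{facts}(a). At almost every price, then, \(Y=v\) has probability \(\mu>0\), and the equality case gives \(\mu pD(v-p)=\pi_i\). In particular \(p\le v\).

It remains to identify the price distribution \(\Phi\). It is continuous, since an atom at \(p\) would be an atom of \(G\) at \(v-p\ge0\). Thus \(G(w)=1-\mu\Phi(v-w)\) for \(w\ge0\), the variable \(Q\equiv\Phi(p)\) is uniform on \([0,1]\), and
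\[
\mu p\,(1-\mu Q)^{n-1}=\pi_i\qquad\text{almost surely}.
\]
As \(p\le v\) and \(Q\) takes values arbitrarily close to \(1\), this gives \(\pi_i\le\pi^*\). Inequality \eqref{cap} at \(w=0\) gives \(\pi_i\ge\pi^*\). Hence \(p=\pi^*/\big(\mu(1-\mu Q)^{n-1}\big)\), whose distribution function is \eqref{prices}.
\end{proof}

\section{Comparative Statics}

Let \(c>0\). With hidden information, firms earn nothing and the consumer gets \(m=v\mu\).

With posted information, she visits firms in increasing order of price and buys the first good match. She finds one with probability \(1-(1-\mu)^n\), and her expected number of visits is \(\sum_{k=0}^{n-1}(1-\mu)^k=(1-(1-\mu)^n)/\mu\). Total surplus is therefore \(v(1-(1-\mu)^n)\). Subtracting the firms' profits \(n\pi^*\) leaves her with
\begin{equation}\label{surplus}
v\big(1-(1-\mu)^n-n\mu(1-\mu)^{n-1}\big)=v\,\Prob(B_n\ge2),
\end{equation}
where \(B_n\) is binomial with parameters \(n\) and \(\mu\). On average, she receives \(v\) when at least two products suit her and nothing otherwise.

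\begin{proposition}\label{welfare}
Let \(c>0\). Firms strictly prefer posted information for every \(n\). There is an integer \(N\ge3\), depending only on \(\mu\), such that the consumer strictly prefers posted information if and only if \(n\ge N\). She strictly prefers hidden information when \(n=2\), and whenever \(n<N-1\).
\end{proposition}

\begin{proof}
For firms, \(\pi^*>0\). By \eqref{surplus}, the consumer compares \(\Prob(B_n\ge2)\) with \(\mu\). This probability equals \(\mu^2<\mu\) at \(n=2\), rises by \(\mu\Prob(B_n=1)>0\) from \(n\) to \(n+1\), and tends to \(1\).
\end{proof}

\section{Discussion}\label{discussion}

The restriction \(c>0\) cannot be dropped from Propositions \ref{hidden} and \ref{welfare}. Suppose \(c=0\), information is hidden, and the consumer conjectures full information at every price. Then every firm, deviator or not, has effective value \(x-p\), exactly as it would with posted information. The existence half of Proposition \ref{posted} shows that full information with prices drawn from \eqref{prices} is an equilibrium of the hidden-information game. In that equilibrium profits are positive, and posting would change nobody's payoff.

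Binary match values matter for Proposition \ref{posted} because full information then places the truncated posterior at the two ends of its range, where the line of Lemma \ref{line} touches the bound on revenue. With a richer prior this is no longer so. The argument here does not settle that case, which AW also leave open.

\appendix

\section{Omitted Proofs}

\subsection{Lemma \ref{facts} Proof}\label{factsproof}

\begin{proof}
(a) The function \(\varphi(z)=\E(x-z)^+\) is continuous. For \(z<m\) we have \(\varphi(z)\ge\mu-z>c\), while \((x-v)^+\le(1-v)x\) gives \(\varphi(v)\le(1-v)\mu=c\). So \(z(F)\) exists and lies in \([m,v]\). Since \(Y=x-(x-z(F))^+\), its mean is \(m\). If \(x\ge m\) almost surely, then \(\varphi(m)=c\), so \(z(F)=m\).

Under full information \(\varphi(z)=\mu(1-z)\) on \([0,1]\), so \(z(F)=v\) and \(Y=vx\). Conversely, if \(Y\in\{0,v\}\), then \(\E Y=m\) gives \(\Prob(x=0)=\Prob(Y=0)=1-\mu\), and \(\E x=\mu\) forces \(x=1\) otherwise.

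(b) Give the outside option the effective value \(0\). Each option's score is at all times at least its effective value. If the consumer buys from firm \(i\), then \(R_i\) was a highest score when she visited it, and \(x_i-p_i\) was a highest score when she bought. So \(W_i=\min\{R_i,x_i-p_i\}\) is a highest effective value. If she takes the outside option, \(0\) is a highest effective value for the same reason. In either case she ends with an option of highest effective value, which gives both claims.

(c) The score \(R_i\) was a highest one before the visit, and the visit raises it strictly while leaving the other scores unchanged.
\end{proof}

\subsection{Lemma \ref{pool} Proof}\label{poolproof}

\begin{proof}
At almost every price in firm \(i\)'s lottery, the conjecture is correct, so that \(\E[Y\mid p]=m\), and the firm earns \(\pi_i>0\). Fix such a price \(p\), which must be positive. Let \(a\) and \(b\) be the probabilities of a visit and of a sale at that price, so \(a\ge b>0\).

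\medskip

\noindent\textbf{Step 1. Every visit ends in a sale.} Let the firm keep the price \(p\), draw \(x\) and \(Y\) as before, and generate the posterior
\[
x'=\begin{cases}
1&\text{with probability }t,\\
Y+c/2&\text{with probability }1-t.
\end{cases}
\]
This lies in \([0,1]\) because \(Y\le v\le1-c\). Since \(m+c/2<\mu<1\), some \(t\in(0,1)\) gives it mean \(\mu\).

The change cannot be seen before a visit, so the firm is visited exactly when it was before. The posterior \(1\) exceeds \(z_i\), so it turns every visit into a sale. The posterior \(Y+c/2\) sells whenever \(x\) would have. Indeed, either it exceeds \(z_i\) and Lemma \ref{facts}(c) applies, or it lifts the effective value from \(W_i\ge M_i\) to \(W_i+c/2>M_i\) and Lemma \ref{facts}(b) applies. As the deviation is not profitable, \(b\ge ta+(1-t)b\). Hence \(b=a\).

\medskip

\noindent\textbf{Step 2. The truncated posterior is constant.} Given the price, the visit is independent of the firm's posterior, and a sale requires \(W\ge0\). So Step 1 gives \(W\ge0\) almost surely.

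Suppose that \(\Prob(W<R)>0\). Then some rational \(q>0\) has \(\Prob(W<q<R)>0\), and with positive probability \(W_j<q<R_j\) for all \(n\) firms at once. On that event every unvisited firm has a score above \(q\). Every visited firm has the score \(x_j-p_j=W_j<q\), and the outside option has the score \(0<q\). The consumer therefore visits all \(n\ge2\) firms and buys from at most one, contradicting Step 1.

Thus \(W=R\), that is, \(Y=z\), almost surely. Since \(z\) is determined by the price and \(\E[Y\mid p]=m\), we conclude that \(Y=m\) almost surely.
\end{proof}

\end{document}
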